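\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\un}{\mathbf{1}}

\newtheorem{defi}{Definition}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}

\begin{document}

\title{Second-Order Elliptic Integro-Differential Equations:\\ Viscosity Solutions Without Monotonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}\footnotesize
\noindent\textsc{Abstract.} Viscosity theory requires an integro-differential equation to be monotone in its nonlocal terms. We show that this requirement can be removed when the second-order part is uniformly elliptic. For every L\'evy measure, kernels of arbitrary sign and nonconvex nonlinearities, we prove existence, uniqueness, stability in the uniform norm and $C^{1,\alpha}$ regularity of solutions. The only price is a lower bound on the zeroth-order coefficient, which cannot be avoided. We also extend the Krylov--Safonov estimates to non-monotone perturbations. These equations have no comparison principle. Its place is taken by a two-sided version of Jensen--Ishii's Lemma.
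\end{quote}

\section*{Introduction}

This paper deals with fully nonlinear partial integro-differential equations (PIDE) of the form
\begin{equation}\label{eq}
\gamma u+F\big(x,u,\nabla u,D^2u,\I[x,u]\big)=0\quad\text{in }\R^d ,
\end{equation}
where $\I$ is a family of L\'evy type operators. In the theory of Barles and Imbert \cite{BI}, as in the earlier work of Jakobsen and Karlsen \cite{JK}, the kernels are nonnegative and $F$ is nonincreasing in $\I$. This monotonicity is what allows a test-function to replace the solution near the singularity of the measure. It is also what orders the nonlocal terms after the doubling of variables. The regularity theory for uniformly elliptic PIDE \cite{Mou,MZ} relies on it too.

We prove that \emph{if $F$ is uniformly elliptic in $D^2u$, monotonicity in $\I$ is not needed, however singular the measure is.} A model case is
\begin{equation}\label{model}
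\gamma u-G(D^2u)-c(x)(-\Delta)^{\sigma/2}u=f(x),\qquad 0<\sigma<2,
\end{equation}
where $G$ is any uniformly elliptic operator and $c$ has any sign. Theorem~\ref{main} states that, for $\gamma\ge\gamma_0$, such an equation has a unique solution, that it is $C^{1,\alpha}$, and that
\[
\gamma\|u-\tilde u\|_\infty\le 2\|f-\tilde f\|_\infty .
\]
Theorem~\ref{near} covers every $\gamma>0$ when the non-monotone part is small. Theorem~\ref{KS} gives H\"older, Harnack and Liouville estimates for equations with measurable coefficients and no maximum principle.

The question of removing monotonicity goes back to the conditions of Barles, Buckdahn and Pardoux \cite{BBP}. It was solved for \emph{semilinear} systems by means of backward stochastic differential equations: by Hamad\`ene and Morlais \cite{HM} for finite measures, and in \cite{Ham,HSW} for infinite ones. In \cite{BBP,HM,Ham} the weight in the non-monotone term vanishes linearly at the origin, so that this term has order at most one. Operators with a fractional Laplacian of the wrong sign have also been studied variationally \cite{MMV,BDVV}. We know of no earlier result for fully nonlinear equations with non-monotone terms of arbitrary order.

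One might hope to treat the last term on the left of \eqref{model} as a lower order perturbation. This works for linear equations with continuous coefficients. In general there are two obstructions.
\begin{itemize}
\item For every $\sigma>1$, solutions of $G(D^2u)=0$ may fail to be $C^\sigma$ \cite{NV}. The nonlocal term is then not a bounded function.
\item The difference of two solutions solves an equation with measurable coefficients, for which the H\"older exponent can be arbitrarily small \cite{Saf}. So even for classical solutions, and even for small $\sigma$, the local theory does not bound $\I[x,u-v]$ by $\|u-v\|_\infty$.
\end{itemize}

Our way out is to estimate the nonlocal terms only at contact points. By the Harnack inequality, a solution of a local equation that is touched by a paraboloid on one side is touched by a comparable paraboloid on the other side. We call such functions \emph{balanced}, and we seek solutions among them. At a contact point of a balanced function the nonlocal term converges absolutely, whatever the sign of the kernel. The heart of the paper is Lemma~\ref{key}. It shows that the \emph{difference} of two solutions has the same property at the contact points of the doubled function, with constants that do not involve the roughness of either solution. This two-sided bound replaces the one-sided inequality of the monotone theory.

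Several ingredients are borrowed. The use of the Harnack inequality to turn one-sided bounds into two-sided ones is classical; see \cite{CC,MP}. The idea that regularity follows from touching properties alone is developed by De Silva and Savin \cite{DS}. Evaluating the nonlocal term on the solution itself is done in \cite[Proposition~2]{BI} and in \cite{HM}. Lemma~\ref{jensen} adapts Jensen's argument \cite{Jen}, inequality \eqref{c3} is a nonlocal analogue of the matrix estimate of Ishii and Lions \cite{IL}, and the blow-up in Proposition~\ref{reg} follows Serra \cite{Ser}.

Section~\ref{s:def} contains the assumptions and the definition of solutions, and Section~\ref{s:ex} gives examples. Stability results are proved in Section~\ref{s:stab}. The key lemma and the regularity results are in Section~\ref{s:lem}. Section~\ref{s:wp} establishes well-posedness and discusses the assumptions.

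\medskip\noindent\textbf{Notation.} $B_r$ is the ball of radius $r$ centered at $0$, and $B=B_1$. We write $\|u\|=\sup_{\R^d}|u|$, and $|X|$ for the operator norm of a symmetric matrix. The Pucci operators $\M^+(X)$ and $\M^-(X)$ are the maximum and the minimum of $\operatorname{tr}(AX)$ over $\lambda I\le A\le\Lambda I$. A constant is \emph{universal} if it depends only on $d,\lambda,\Lambda$. A point is \emph{regular} for $w$ if $w$ has a second-order Taylor expansion there. Finally,
\[
\delta_xw(z)=w(x+z)-w(x)-\nabla w(x)\cdot z,\qquad [g]=\sup_{z\ne0}\frac{|g(z)|}{|z|^2}.
\]

\section{Non-monotone PIDE and their viscosity solutions}\label{s:def}

\subsection{Assumptions}

Let $\mathcal A$ be any set, and let $\I=(\I_a)_{a\in\mathcal A}$, where
\[
\I_a[x,u]=\int\big(u(x+j_a(x,z))-u(x)-\nabla u(x)\cdot j_a(x,z)\un_B(z)\big)\,k_a(x,z)\,\mu(dz).
\]
The last argument $l$ of $F$ lies in $\ell^\infty(\mathcal A)$, whose norm is denoted by $|l|$. We fix $L\ge1$ and $\theta\in(\frac12,1]$.

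\medskip\noindent\textsc{Assumption (A1).} $\mu$ is a nonnegative measure on $\R^d\setminus\{0\}$ with $\int\min(|z|^2,1)\,\mu(dz)<\infty$. The Borel functions $j_a$ and $k_a$ satisfy $|j_a(x,z)|\le L|z|$, $|k_a|\le1$, and
\[
|j_a(x,z)-j_a(y,z)|\le L\min(|z|,1)|x-y|^\theta,\qquad |k_a(x,z)-k_a(y,z)|\le L|x-y|^\theta .
\]

\noindent\textsc{Assumption (A2).} For all values of the arguments,
\[
\M^-(X-Y)\le F(x,r,p,Y,l)-F(x,r,p,X,l)\le\M^+(X-Y).
\]

\noindent\textsc{Assumption (A3).} $F_0:=\sup_x|F(x,0,0,0,0)|$ is finite, and there is a modulus of continuity $\omega$ with at most linear growth such that
\begin{align*}
|F(x,r,p,X,l)-F(x,r',p',X,l')|&\le L(|r-r'|+|p-p'|+|l-l'|),\\
|F(x,r,p,X,l)-F(y,r,p,X,l)|&\le\omega(|x-y|)+L|x-y|^\theta(|r|+|p|+|X|+|l|).
\end{align*}

No sign is imposed on $k_a$, and no monotonicity or convexity on $F$ beyond (A2).

\subsection{Definition of solutions}

For $w:\R^n\to\R$, let $\Theta^+w(x)\in[0,\infty]$ be the infimum of the numbers $M\ge0$ such that, for some $p$,
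\[
w(x+z)\le w(x)+p\cdot z+M|z|^2\quad\text{for all }z\in\R^n .
\]
Set $\Theta^-w=\Theta^+(-w)$ and $\Theta w=\max(\Theta^+w,\Theta^-w)$. If $\Theta w(x)$ is finite, then $w$ is differentiable at $x$ and $\Theta w(x)=[\delta_xw]$. At a regular point, $|D^2w|\le2\Theta w$.

\begin{defi}
Let $K\ge1$ and $b\ge0$. A continuous function $w$ is \emph{$(K,b)$-balanced} if
\[
\Theta w\le K\min(\Theta^+w,\Theta^-w)+b\quad\text{everywhere}.
\]
It is \emph{balanced} if this holds for some $K$ and $b$.
\end{defi}

This property survives invertible affine changes of variables, multiplication by constants and addition of affine functions, possibly with other constants. Every function with a Lipschitz gradient is balanced.

Suppose that $u$ is bounded and $\Theta u(x)<\infty$. Optimizing $t|\nabla u(x)|\le2\|u\|+t^2\Theta u(x)$ in $t$ gives
\begin{equation}\label{grad}
|\nabla u(x)|\le3\sqrt{\|u\|\,\Theta u(x)} .
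\end{equation}
Splitting the integral at $|z|=r\le1$ gives
\[
|\I[x,u]|\le L^2\,\Theta u(x)\int_{B_r}|z|^2\mu(dz)+\mu(\R^d\setminus B_r)\big(2\|u\|+L|\nabla u(x)|\big).
\]
Hence, for every $\kappa>0$, there is $C_\kappa$, depending only on $\kappa,L,\mu$, such that
\begin{equation}\label{low}
L\big(|u(x)|+|\nabla u(x)|+|\I[x,u]|\big)\le\kappa\,\Theta u(x)+C_\kappa\|u\| .
\end{equation}

If a bounded balanced function is touched locally at $x$, from either side, by a $C^2$ function, then $\Theta u(x)<\infty$. So the following definition makes sense.

\begin{defi}\label{def}
A \emph{viscosity solution} of \eqref{eq} is a bounded balanced function $u$ such that, whenever $\phi$ is $C^2$ and $u-\phi$ has a local maximum (resp.\ minimum) at $x$,
\[
\gamma u(x)+F\big(x,u(x),\nabla\phi(x),D^2\phi(x),\I[x,u]\big)\le0\qquad(\text{resp.\ }\ge0).
\]
\end{defi}

Bounded classical solutions with bounded second derivatives are viscosity solutions. If $k_a\ge0$ and $F$ is nonincreasing in $l$, a viscosity solution is also one in the sense of \cite{BI}, because replacing $u$ by a test-function lying above it increases $\I$.

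\subsection{Facts from the local theory}

Besides Alexandrov's theorem on the a.e.\ twice differentiability of convex functions, we use three classical results about continuous viscosity solutions.

\begin{itemize}
\item[(T1)] \emph{Harnack inequality} \cite{Tru}, \cite[Theorem~4.3]{CC}. If $r\le1$ and $V\ge0$ satisfies
\begin{equation}\label{pucci}
\M^+(D^2V)+L|\nabla V|\ge-c,\qquad \M^-(D^2V)-L|\nabla V|\le c
\end{equation}
in $B_{2r}$, then $\sup_{B_r}V\le C(V(0)+cr^2)$, with $C=C(d,\lambda,\Lambda,L)$. Consequently, solutions of \eqref{pucci} satisfy an interior H\"older estimate. We write $C_H\ge1$ for the universal constant obtained when the gradient terms are absent.
\item[(T2)] \cite[Corollary~5.7]{CC} There are universal $\bar\alpha\in(0,1)$ and $C$ such that, if $G$ is uniformly elliptic with constants $\lambda,\Lambda$, $G(0)=0$ and $G(D^2w)=0$ in $B$, then $\|w\|_{C^{1,\bar\alpha}(B_{1/2})}\le C\sup_B|w|$.
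\item[(T3)] \cite{CKLS} Let $G(x,r,p,X)$ be continuous, uniformly elliptic, uniformly Lipschitz in $(r,p)$ and nondecreasing in $r$. Then $G=0$ has a viscosity solution in any ball, continuous up to the boundary and vanishing there.
\end{itemize}

\begin{lem}\label{local}
A bounded continuous viscosity solution $u$ of \eqref{pucci} in $\R^d$ is balanced.
\end{lem}

\begin{proof}
Suppose that $g(z):=u(x+z)-u(x)-p\cdot z\ge-M|z|^2$ for all $z$. Then $|p|\le2\|u\|+M$. For $r\le1$, the function $g+4Mr^2$ is nonnegative in $B_{2r}$ and satisfies \eqref{pucci} with $c+L|p|$ in place of $c$. By (T1), $g(z)\le C(M+1)|z|^2$ for $|z|\le1$, with $C$ independent of $x$ and $M$. For $|z|\ge1$ this bound follows from $g(z)\le2\|u\|+|p||z|$. The same argument applies to $-u$.
\end{proof}

In particular, when $\mu$ is finite, the requirement in Definition~\ref{def} that $u$ be balanced follows from boundedness, continuity and the two inequalities.

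\section{Examples}\label{s:ex}

The only condition on $\mu$ is that it be a L\'evy measure. It may be singular with respect to Lebesgue measure. It may also be more singular at the origin than any stable measure, as is $\un_{B_{1/2}}|z|^{-d-2}(\log|z|)^{-2}dz$.

The assumptions hold for the Isaacs equations
\[
\gamma u+\sup_{a_1}\inf_{a_2}\big\{-\operatorname{tr}(A_a(x)D^2u)-\I_a[x,u]-b_a(x)\cdot\nabla u-f_a(x)\big\}=0,\qquad a=(a_1,a_2),
\]
when $\lambda I\le A_a\le\Lambda I$, the coefficients $A_a,b_a$ are bounded in $C^\theta$, and the $f_a$ are uniformly bounded and uniformly equicontinuous. The jump intensities $k_a$ may change sign.

The closing discussion of \cite{BI} points out that its method does not handle a singular L\'evy operator multiplied by a function of $x$. Under (A2), any bounded $C^\theta$ multiplier is allowed here, including one that changes sign. Equation \eqref{model} is of this type.

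\section{Stability results}\label{s:stab}

We first show that balanced functions are equicontinuous. No equation is involved.

\begin{lem}\label{holder}
Let $w\in C(\R^n)$ satisfy $|w(x)-w(x_0)|\le H(1+|x-x_0|^2)$. Assume that $\Theta w(y)\le Km$ whenever $m\ge2H$ and $y$ is a maximum point of $\pm w-m|\cdot-x_0|^2$. Then
\[
|w(x)-w(x_0)|\le4H|x-x_0|^{\beta}\quad\text{for }|x-x_0|\le1,\qquad\text{where }2^\beta=1+\tfrac1{2K+2}.
\]
\end{lem}

\begin{proof}
We may assume that $x_0=0$ and $w(0)=0$. For $m\ge2H$, let $E(m)=\max(w-m|\cdot|^2)\in[0,H]$, and let $y$ be a maximum point. Since $\nabla w(y)=2my$,
\[
0=w(0)\ge w(y)-(2+K)m|y|^2,\qquad\text{so}\qquad E(m)\le(K+1)m|y|^2 .
\]
For $m\ge4H$ we deduce $E(m/2)\ge E(m)+\frac m2|y|^2\ge2^\beta E(m)$. Hence $w(x)\le2^{-i\beta}H+2^{i+1}H|x|^2$ for all integers $i\ge0$. Choose $i$ with $2^{-i-1}<|x|\le2^{-i}$, and argue in the same way for $-w$.
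\end{proof}

If $w$ is $(K,b)$-balanced and $H\ge b$, the second hypothesis holds with $K+1$ in place of $K$.

\begin{lem}\label{jensen}
Let $w$ be balanced on $\R^n$. Let $\phi\in C^2$ have a bounded Hessian, with $(w-\phi)(x)/|x|\to-\infty$ as $|x|\to\infty$. Then, for a.e.\ $q\in\R^n$, all maximum points of $w(x)-\phi(x)-q\cdot x$ are regular for $w$.
\end{lem}

\begin{proof}
All these maximum points lie in a closed set $E=\{\Theta w\le A\}$, with $A$ independent of $q$. For $x\in E$, let $\pi_x$ be the tangent affine function of $w$ at $x$. If $x,y\in E$, then $|\pi_x-\pi_y|\le5A|x-y|^2$ on the ball of center $x$ and radius $|x-y|$. So $\nabla w$ is Lipschitz on $E$.

The functions
\[
w_-=\sup_{x\in E}\big(\pi_x-A|\cdot-x|^2\big),\qquad w_+=\inf_{x\in E}\big(\pi_x+A|\cdot-x|^2\big)
\]
are semiconvex and semiconcave respectively, and $w_-\le w\le w_+$ with equality on $E$. At a density point of $E$ that is regular for both, their Taylor polynomials agree, so the point is regular for $w$. Thus the non-regular points of $E$ form a null set. Its image under the Lipschitz map $\nabla w-\nabla\phi$ is null, and contains every exceptional $q$.
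\end{proof}

\begin{lem}\label{limit}
Let $w_k$ be $(K,b)$-balanced, with $|w_k|\le H(1+|x|^2)$ and $w_k\to w$ locally uniformly. If $\phi\in C^2$ and $w-\phi$ has a local maximum at $x$, there are regular points $x_k\to x$ of $w_k$ such that
\[
\nabla w_k(x_k)\to\nabla\phi(x),\qquad D^2w_k(x_k)\le D^2\phi(x)+o(1),\qquad\sup_k\Theta w_k(x_k)<\infty .
\]
If the $w_k$ are uniformly bounded, then $w$ is $(K,b)$-balanced.
\end{lem}

\begin{proof}
Without changing the second-order Taylor polynomial of $\phi$ at $x$, we can arrange that $D^2\phi$ is bounded, that $\phi\ge(H+1)|\cdot|^2-C$, and that $x$ is the only global maximum point of $w-\phi$. Choose $q_k\to0$ as in Lemma~\ref{jensen}, and let $x_k$ maximize $w_k(y)-\phi(y)-q_k\cdot y$. These points have the stated properties.

For the last assertion, suppose that $w(x+z)\le w(x)+p\cdot z+M|z|^2$ for all $z$. The maximum points $y_k$ of $w_k(y)-p\cdot y-(M+\eps)|y-x|^2$ converge to $x$. Moreover $\nabla w_k(y_k)\to p$ and $\Theta w_k(y_k)\le K(M+\eps)+b$. Letting $k\to\infty$ and then $\eps\to0$ gives $\Theta w(x)\le KM+b$. Contact from below is symmetric.
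\end{proof}

Let $\I^n$ be obtained from $\I$ by integrating over $\{|z|>1/n\}$ only. This amounts to multiplying $k_a$ by an indicator function of $z$, so (A1) holds with the same $L$ and $\mu$.

\begin{prop}\label{stab}
Assume (A1)--(A3). Let $u_n$ be uniformly bounded, $(K,b)$-balanced, and locally uniformly convergent to $u$. If each $u_n$ satisfies \eqref{eq} at its regular points, with $\I$ or with $\I^n$, then $u$ is a viscosity solution of \eqref{eq}.

In particular, a bounded balanced function is a viscosity solution if and only if it satisfies the equation at its regular points.
\end{prop}

\begin{proof}
By Lemma~\ref{limit}, $u$ is balanced. Let $u-\phi$ have a local maximum at $x$, and let $x_n$ be given by that lemma. The nonlocal terms of $u_n$ at $x_n$ converge to $\I[x,u]$ in $\ell^\infty(\mathcal A)$. Indeed, the region $|z|<r$ contributes at most $C\int_{B_r}|z|^2\mu(dz)$, because $\Theta u_n(x_n)$ is bounded. The region $|z|>1/r$ contributes at most $C\mu(\{|z|>1/r\})$. In between, the integrands converge uniformly in $z$ and $a$. The subsolution inequality now follows from (A2) and (A3). Minima are treated in the same way.

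For the last statement, take $u_n=u$. Conversely, at a regular point, test with the Taylor polynomial plus or minus $\eps|\cdot-x|^2$.
\end{proof}

\section{A two-sided version of Jensen--Ishii's Lemma}\label{s:lem}

\subsection{Contact points of the doubled function}

Let $u$ and $v$ be bounded and $(K,b_0)$-balanced on $\R^d$. We double the variables in the form
\[
\Psi(z,\xi)=u(z+\xi)-v(z-\xi).
\]
The function $(x,y)\mapsto u(x)-v(y)$ is balanced, hence so is $\Psi$.

For $0<M\le P$, we call $(z_0,\xi_0)$ an \emph{$(M,P)$-contact point} if $\Psi$ or $-\Psi$ is touched from above there, globally, by an affine function plus $M|z-z_0|^2+P|\xi-\xi_0|^2$. To such a point we attach
\[
x=z_0+\xi_0,\quad y=z_0-\xi_0,\quad g=\delta_xu,\quad h=\delta_yv,\quad N=[g-h].
\]
The number $N$ is the quantity that controls the difference of the nonlocal terms. The point is regular for $\Psi$ exactly when $x$ is regular for $u$ and $y$ is regular for $v$.

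\begin{lem}\label{contact}
At an $(M,P)$-contact point with $P\ge2b_0$, we have $N\le2KP$ and
\begin{gather}
|g(\eta)-h(\eta')|\le(N+M)(|\eta|^2+|\eta'|^2)+\tfrac P4|\eta-\eta'|^2,\label{c1}\\
|\delta_{(z_0,\xi_0)}\Psi(z,\xi)|\le2(N+M)|z|^2+7KP|\xi|^2,\label{c2}\\
[g]+[h]\le24\sqrt{K(N+M)P}.\label{c3}
\end{gather}
\end{lem}

\begin{proof}
By symmetry, assume that $\Psi$ is touched from above. Then $\Theta^+u(x)$ and $\Theta^-v(y)$ are at most $P/2$. So $g$ and $h$ are well defined, $[g],[h]\le KP$, and $N\le2KP$. The contact property reads
\begin{equation}\label{c0}
g(\eta)-h(\eta')\le\tfrac M4|\eta+\eta'|^2+\tfrac P4|\eta-\eta'|^2 .
\end{equation}
Since $h(\eta')-g(\eta)\le g(\eta')-h(\eta)+N(|\eta|^2+|\eta'|^2)$, we get \eqref{c1}. Taking $\eta=z+\xi$ and $\eta'=z-\xi$ gives \eqref{c2}.

By \eqref{c1}, $|g(\eta)-g(\eta')|\le2(N+M)(|\eta|^2+|\eta'|^2)+\frac P4|\eta-\eta'|^2$. Cutting the segment $[0,\eta]$ into $n$ equal parts, we obtain
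\[
[g]\le4n(N+M)+\frac P{4n}.
\]
Take $n=\lceil\sqrt{P/(N+M)}\,\rceil$ and use $N+M\le3KP$. This gives $[g]\le12\sqrt{K(N+M)P}$, and the same bound holds for $h$.
\end{proof}

\subsection{Statement and proof of the lemma}

The bound $N\le2KP$ degenerates as $P\to\infty$. The next lemma replaces it by one that does not. We set $C_0=16C_H$.

\begin{lem}[Two-sided Jensen--Ishii's Lemma]\label{key}
For every $K\ge1$ there are $\kappa_0>0$ and $C_1\ge1$, depending only on $K,d,\lambda,\Lambda$, with the following property.

Let $u,v$ be bounded and $(K,b_0)$-balanced. Let $b>0$, $A\ge0$, $P_0>2b_0$, and
\[
\E=b+A|\xi_0|^{2\theta}P .
\]
If $A>0$, assume that $u$ and $v$ are $L_0$-Lipschitz, with $L_0>0$ and $A(3L_0)^{2\theta}P_0^{1-2\theta}\le b$. Suppose that at every regular $(M,P)$-contact point with $P\ge P_0$, the matrix $Z=D^2u(x)-D^2v(y)$ satisfies
\begin{equation}\label{hyp}
\M^-(Z)\le\kappa_0(N+M)+\E,\qquad\M^+(Z)\ge-\kappa_0(N+M)-\E .
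\end{equation}
Then, at every $(M,P)$-contact point with $P\ge P_0$,
\[
N\le C_0M+C_1\E .
\]
\end{lem}

\begin{proof}
Suppose that, for every integer $k\ge1$, the statement fails with $\kappa_0=1/k$ and $C_1=k$. All the objects below depend on $k$, except $K$ and $C_0$. We only show this dependence when passing to the limit.

\emph{Step 1: an almost worst contact point.} Replace $\E$ by $\E+\eps P$, with $\eps>0$ so small that the conclusion still fails. Hypothesis \eqref{hyp} remains true. Let
\[
t=\sup\frac{N-C_0M}{\E},
\]
the supremum being taken over all $(M,P)$-contact points with $P\ge P_0$. Then $t>k$, and $t\le2K/\eps$ is finite. Fix a contact point $(z_0,\xi_0)$, with parameters $M,P$, such that $N\ge C_0M+\frac t2\E$. In particular,
\begin{equation}\label{worst}
0<M\le N/C_0,\qquad\E\le2N/t .
\end{equation}
Choose $\rho>0$ and a unit vector $e$ such that $|(g-h)(\rho e)|\ge\frac12N\rho^2$. Put $s=\sqrt{N/(2KP)}$ and
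\[
\Phi(z,\zeta)=\pm\frac{\delta_{(z_0,\xi_0)}\Psi(\rho z,\rho s\zeta)}{N\rho^2},
\]
with the sign for which $\pm\Psi$ is touched from above. By \eqref{c2} and \eqref{worst},
\begin{equation}\label{Phi}
|\Phi|\le4(|z|^2+|\zeta|^2),\qquad\Phi(z,0)\le|z|^2/C_0,\qquad\Phi(e,0)\le-\tfrac12 .
\end{equation}

\emph{Step 2: contact points of $\Phi$.} Let $1\le m\le n$, and let $\psi\in C^2(\R^d)$ satisfy $D^2\psi\le2mI$. Let $(z',\zeta')$ be a maximum point of
\[
\pm\Phi(z,\zeta)-\psi(z)-n|\zeta|^2-q\cdot\zeta ,
\]
for either sign. If $A>0$, we require $|q|\le2sL_0/(\rho N)$. Then $(z_0+\rho z',\xi_0+\rho s\zeta')$ is an $(M',P')$-contact point of $\Psi$, with
\[
M'=mN,\qquad P'=nN/s^2=2KnP .
\]
Note that $M'\le P'$, because $N\le2KP$. Let $N'$ and $\E'$ be the quantities attached to this point. We claim that
\begin{equation}\label{sub}
\E'\le12Kn\,N/t,\qquad N'\le(C_0m+12Kn)N .
\end{equation}

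Suppose that $A>0$. Since $|\nabla_\xi\Psi|\le2L_0$, the first-order condition gives
\[
|2n\zeta'+q|=|\nabla_\zeta\Phi(z',\zeta')|\le\frac{4L_0s}{N\rho},\qquad\text{hence}\qquad\rho s|\zeta'|\le\frac{3L_0}{P'} .
\]
Therefore $A|\xi_0+\rho s\zeta'|^{2\theta}P'\le2A|\xi_0|^{2\theta}P'+2b$. This last inequality is trivial when $A=0$. In both cases $\E'\le3(P'/P)\E=6Kn\E$, and the first part of \eqref{sub} follows from \eqref{worst}. The second part follows from $N'\le C_0M'+t\E'$, which is the definition of $t$.

\emph{Step 3: compactness.} Fix $\bar z\in\R^d$. Apply Step~2 with $n=m$, $\psi=m|\cdot-\bar z|^2$ and $q=0$. By \eqref{c2} and \eqref{sub}, at the corresponding maximum points,
\[
\Theta\Phi\le\max\Big(\frac{2(N'+M')}N,\ \frac{7KP's^2}N\Big)\le2(C_0+12K+1)\,m .
\]
So Lemma~\ref{holder} applies to $\Phi$ at $(\bar z,0)$, with $H=12(1+|\bar z|^2)$ and an exponent independent of $k$. Along a subsequence, $\Phi_k(\cdot,0)$ therefore converges locally uniformly to a continuous function $W$, and
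\begin{equation}\label{conv}
\Phi_k(z_k,\zeta_k)\to W(z)\quad\text{whenever }z_k\to z\text{ and }\zeta_k\to0 .
\end{equation}

\emph{Step 4: the limit satisfies local inequalities.} We show that
\[
\M^+(D^2W)\ge0\ge\M^-(D^2W)\quad\text{in }\R^d
\]
in the viscosity sense. Let $W-\phi$ have a local maximum at $\bar z$. As in Lemma~\ref{limit}, we may assume that $\bar z$ is the only global maximum point, that $\phi\ge5|z|^2-C$, and that $|D^2\phi|\le2m$ for some $m\ge1$. Take $n_k=\sqrt k$ with $k$ large.

Each $\Phi_k$ is balanced. By Lemma~\ref{jensen}, there are $q_k\to0$ in $\R^{2d}$, as small as Step~2 requires, such that
\[
\Phi_k(z,\zeta)-\phi(z)-n_k|\zeta|^2-q_k\cdot(z,\zeta)
\]
has its maximum at a regular point $(z_k,\zeta_k)$. By \eqref{Phi}, the $z_k$ are bounded and $\zeta_k\to0$. Then $z_k\to\bar z$ by \eqref{conv}.

At this point $D^2_z\Phi_k=\pm Z/N$ and $D^2_z\Phi_k\le D^2\phi(z_k)$. Hypothesis \eqref{hyp} is invariant under $Z\mapsto-Z$. Combining it with \eqref{sub} and $t>k$, we find
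\[
\M^+(D^2\phi(z_k))\ge-\frac{N'+M'}{kN}-\frac{\E'}N\ge-\frac{(C_0+1)m+24K\sqrt k}{k}\longrightarrow0 .
\]
Hence $\M^+(D^2\phi(\bar z))\ge0$. The other inequality is proved by applying the same argument to $-\Phi_k$.

\emph{Step 5: conclusion.} We may assume that $e_k\to e$. By \eqref{Phi}, the function $V=4/C_0-W$ is nonnegative in $B_2$, with $V(0)=4/C_0$ and $V(e)\ge\frac12$. But (T1) gives $V(e)\le4C_H/C_0=\frac14$. This is a contradiction.
\end{proof}

\subsection{Regularity without a maximum principle}

We first apply the lemma to a single function. Set $K_0=2C_0$. We shall use the inequalities
\begin{equation}\label{class}
\M^-(D^2u)\le\kappa\,\Theta u+b,\qquad\M^+(D^2u)\ge-\kappa\,\Theta u-b .
\end{equation}

\begin{cor}\label{one}
Let $u$ be bounded and $(K,b_0)$-balanced. If \eqref{class} holds at its regular points with $\kappa\le\kappa_0(K)$, then $u$ is $(K_0,C_1(K)b)$-balanced.
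\end{cor}

\begin{proof}
Apply Lemma~\ref{key} with $v=0$ and $A=0$, so that $N=\Theta u(x)$. If $\Theta^+u(x)$ or $\Theta^-u(x)$ is less than $M$, then $(x,0)$ is a $(2M,P)$-contact point for all large $P$. Hence $\Theta u(x)\le2C_0M+C_1b$. The case $b=0$ follows by letting $b\downarrow0$.
\end{proof}

From now on, $C_1=C_1(K_0)$ and $\kappa_*=\min\big(\kappa_0(K_0),1/(8C_1)\big)$. Both are universal.

\begin{thm}\label{KS}
There are universal $\kappa>0$, $\beta\in(0,1)$ and $C$ such that the following holds for every bounded $u:\R^d\to\R$.
\begin{itemize}
\item[(i)] If $u\in C^2(B_2)$ satisfies \eqref{class} in $B_2$, then $\|u\|_{C^\beta(B)}\le C(\|u\|+b)$.
\item[(ii)] Let $u\in C^2(\R^d)$ have a bounded Hessian and satisfy \eqref{class} in $\R^d$. If $u\ge0$, then $\sup_{x+B_r}u\le C(u(x)+br^2)$ for all $x$ and $r>0$. If $b=0$, then $u$ is constant.
\end{itemize}
\end{thm}

For instance, this applies to
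\[
\operatorname{tr}(A(x)D^2u)+\int\delta_xu(z)\,\nu(x,dz)=f,
\]
with $\lambda I\le A\le\Lambda I$ and arbitrary signed measures such that $\int|z|^2|\nu|(x,dz)\le\kappa$. No regularity in $x$ is needed. The measures may concentrate at any scale, so the perturbation need not be of lower order.

\begin{proof}
Take $\kappa=\kappa_*/4$.

(i) Let $\chi=\chi_0^2$, where $\chi_0\in C_c^\infty(B_2)$, $0\le\chi_0\le1$ and $\chi_0=1$ on $B$. Let $w=\chi u$. For $x\in B_2$,
\[
\delta_xw(z)-\chi(x)\delta_xu(z)=\big(\chi(x+z)-\chi(x)\big)\big(u(x+z)-u(x)\big)+u(x)\delta_x\chi(z).
\]
We have $|\chi(x+z)-\chi(x)|\le C(\sqrt{\chi(x)}|z|+|z|^2)$. By \eqref{grad}, $|u(x+z)-u(x)|$ is bounded both by $2\|u\|$ and by $5\sqrt{\|u\|\Theta u(x)}\,|z|$. Thus, for every $\eps>0$,
\[
R:=[\delta_xw-\chi(x)\delta_xu]\le\eps\chi\,\Theta u+C_\eps\|u\| .
\]
Also $\chi\Theta u\le\Theta w+R$ and $|D^2w-\chi D^2u|\le2R$. For a small universal $\eps$, it follows that $w$ satisfies \eqref{class} in $\R^d$ with constants $\kappa_*$ and $b+C\|u\|$. Since $w\in C^2_c$, it is balanced with constant $K_0$. Corollary~\ref{one} and Lemma~\ref{holder} give the estimate.

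(ii) By Corollary~\ref{one}, $u$ is $(K_0,C_1b)$-balanced. Let $u\ge0$ and $m>u(x)/r^2$, and let $y$ minimize $u+m|\cdot-x|^2$. Then $u(y)\le u(x)$, $|y-x|\le r$, $|\nabla u(y)|\le2mr$ and $\Theta u(y)\le K_0m+C_1b$. Hence
\[
u\le u(x)+4mr^2+4(K_0m+C_1b)r^2\quad\text{on }x+B_r .
\]
Now let $m\downarrow u(x)/r^2$. When $b=0$, apply this to $u-\inf u$ and let $r\to\infty$.
\end{proof}

We return to \eqref{eq}, with $\gamma\ge0$. A bounded balanced function is called a \emph{$D$-solution} if, at its regular points, the left-hand side of \eqref{eq} is at most $D$ in absolute value. We fix $\alpha=\bar\alpha/2$.

\begin{prop}\label{reg}
Assume (A1)--(A3). Every $D$-solution $u$ is $(K_0,b)$-balanced, with
\[
b=C\big((1+\gamma)\|u\|+F_0+D\big),\qquad C=C(d,\lambda,\Lambda,L,\mu).
\]
Moreover, $\nabla u$ is bounded and $\alpha$-H\"older continuous on $\R^d$.
\end{prop}

\begin{proof}
By \eqref{low}, for every $\kappa>0$ and at every regular point,
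\begin{equation}\label{frozen}
|F(x,0,0,D^2u,0)|\le\kappa\,\Theta u+(\gamma+C_\kappa)\|u\|+D .
\end{equation}
Let $K$ be a constant for which $u$ is balanced. By (A2) and Corollary~\ref{one} with $\kappa=\kappa_0(K)$, the function $u$ is balanced with constant $K_0$. A second application, with $\kappa=\kappa_*$, gives the stated $b$.

Next let
\[
\Omega(r)=r^{-1-\alpha}\sup_x\inf_{\pi\text{ affine}}\sup_{x+B_r}|u-\pi| .
\]
By Campanato's characterization, it suffices to show that $\Omega$ is bounded. If it is not, there are $r_k\to0$ such that $T_k:=\sup_{r\ge r_k}\Omega(r)\to\infty$ and $\Omega(r_k)\ge T_k/2$. Choose $x_k$ realizing at least half of the supremum in $\Omega(r_k)$, and a best affine approximation $\pi_k$ on $x_k+B_{r_k}$. Set
\[
w_k(z)=\frac{(u-\pi_k)(x_k+r_kz)}{T_kr_k^{1+\alpha}},\qquad\sigma_k=T_kr_k^{\alpha-1}\to\infty .
\]
In $L^\infty(B)$, the distance from $w_k$ to the affine functions is at least $1/4$. Comparing best approximations on dyadic balls gives $|w_k|\le C(1+|z|^{1+\alpha})$. Moreover $w_k$ is $(K_0,b/\sigma_k)$-balanced.

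By Lemma~\ref{holder}, a subsequence converges locally uniformly to some $w$. By (A2), we may also assume that $G_k(X)=\sigma_k^{-1}F(x_k,0,0,\sigma_kX,0)$ converges locally uniformly to a uniformly elliptic $G$ with $G(0)=0$. By \eqref{frozen} and (A3), for every $\kappa>0$, at regular points in a fixed ball,
\[
|G_k(D^2w_k)|\le(\kappa+o(1))\,\Theta w_k+o(1).
\]
Lemma~\ref{limit} then shows that $G(D^2w)=0$ in $\R^d$. Applying (T2) on $B_R$ and letting $R\to\infty$, we see that $w$ is affine, since $\alpha<\bar\alpha$. This contradicts the lower bound $1/4$.
\end{proof}

\section{Application to well-posedness}\label{s:wp}

\subsection{Statement of the main result}

\begin{thm}\label{main}
Assume (A1)--(A3). There is $\gamma_0$, depending only on $d,\lambda,\Lambda,L,\mu$, such that the following holds for every $\gamma\ge\gamma_0$.
\begin{itemize}
\item[(i)] Equation \eqref{eq} has exactly one viscosity solution $u$, and $u\in C^{1,\alpha}(\R^d)$ for a universal $\alpha>0$.
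\item[(ii)] If $\tilde u$ is the solution for another nonlinearity $\tilde F$ satisfying (A2) and (A3), then
\[
\gamma\|u-\tilde u\|\le2\sup|F-\tilde F| .
\]
\item[(iii)] The solutions of the equations with $\I^n$ in place of $\I$ converge to $u$ locally uniformly.
\end{itemize}
\end{thm}

\subsection{Uniqueness and continuous dependence}

Let $u$ and $v$ be bounded, $L_0$-Lipschitz and $(K_0,b_0)$-balanced, and put $S=\|u-v\|$. At a regular contact point, write $p=\nabla u(x)$, $p'=\nabla v(y)$, $X=D^2u(x)$, and
\[
\Delta_F=F(y,v(y),p',X,\I[y,v])-F(x,u(x),p,X,\I[x,u]).
\]

\begin{lem}\label{diff}
Assume (A1) and (A3), and let $\kappa>0$. There are $C_\kappa'$, depending only on $\kappa,L,\mu$, and a constant $A$, with the following property. For every $\delta>0$ there is $P_0$ such that, at all regular $(M,P)$-contact points with $P\ge P_0$,
\[
|\Delta_F|\le\kappa(N+M)+C'_\kappa S+\delta+A|\xi_0|^{2\theta}P .
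\]
\end{lem}

\begin{proof}
Let $\tau=|x-y|=2|\xi_0|$ and $T=[g]+[h]$. Below, $C'$ denotes constants that may depend on $u$, $v$ and $\kappa$, but not on $\delta$ or on the contact point. The function $w=u(x+\cdot)-v(y+\cdot)$ satisfies $\|w\|\le S+L_0\tau$ and $\Theta w(0)=N$. So by \eqref{grad},
\[
|u(x)-v(y)|\le S+L_0\tau,\qquad|p-p'|\le3\sqrt{(S+L_0\tau)N}.
\]
Changing $x$ into $y$ in the first argument of $F$ costs at most $\omega(\tau)+C'\tau^\theta(1+T)$. Changing $k_a(y,z)$ into $k_a(x,z)$ in $\I_a[y,v]$ costs at most $C'\tau^\theta(1+T)$.

It remains to compare the two integrands. Write $j=j_a(x,z)$ and $j'=j_a(y,z)$, and let $r\le1$. For $|z|<r$ their difference is $g(j)-h(j')$, and by \eqref{c1},
\[
|g(j)-h(j')|\le L^2\big(2(N+M)+\tau^{2\theta}P\big)|z|^2 .
\]
For $|z|\ge r$ their difference is at most $2(S+L_0\tau)+L|p-p'|+2L_0L\tau^\theta$ in absolute value.

Choose $r$ so that $2L^3\int_{B_r}|z|^2\mu(dz)\le\kappa/3$. Adding up these bounds,
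\[
|\Delta_F|\le\tfrac\kappa3(N+M)+C(S+|p-p'|)+\omega(\tau)+C'\big(\tau+\tau^\theta+\tau^\theta T+\tau^{2\theta}P\big),
\]
with $C=C(\kappa,L,\mu)$. By Young's inequality and \eqref{c3},
\[
C|p-p'|\le\tfrac\kappa3N+\tfrac{27C^2}{4\kappa}(S+L_0\tau),\qquad C'\tau^\theta T\le\tfrac\kappa3(N+M)+C''\tau^{2\theta}P .
\]
Finally, since $2\theta>1$, the remaining terms in $\omega(\tau)$, $\tau$ and $\tau^\theta$ add up to at most $\delta+\tau^{2\theta}P$, for all $\tau\ge0$, once $P$ is large.
\end{proof}

We set $\gamma_0=4C'_{\kappa_*}$.

\begin{prop}\label{uniq}
Assume (A1)--(A3) and $\gamma\ge\gamma_0$. If $u$ is a $D_1$-solution and $v$ is a $D_2$-solution, then $\gamma\|u-v\|\le2(D_1+D_2)$.
\end{prop}

\begin{proof}
By Proposition~\ref{reg}, $u$ and $v$ are Lipschitz and balanced with constant $K_0$. Let $D=D_1+D_2$, $C_*=C'_{\kappa_*}$ and $\delta>0$. Subtracting the two equations at a regular contact point and using (A2), we get
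\begin{equation}\label{subtract}
\M^-(Z)-D\le\gamma\big(u(x)-v(y)\big)-\Delta_F\le\M^+(Z)+D .
\end{equation}
For large $P$, we have $\gamma|u(x)-v(y)|\le\gamma S+\delta+|\xi_0|^{2\theta}P$. By Lemma~\ref{diff}, hypothesis \eqref{hyp} therefore holds with $A+1$ in place of $A$ and
\[
b=D+(\gamma+C_*)S+2\delta .
\]
After enlarging $P_0$, Lemma~\ref{key} gives, at every contact point with $P\ge P_0$,
\begin{equation}\label{Nbound}
N\le C_0M+C_1\big(b+(A+1)|\xi_0|^{2\theta}P\big).
\end{equation}

Exchanging $u$ and $v$ if necessary, assume that $S=\sup(u-v)$. For large $P$, take $M=1/P$. By Lemma~\ref{jensen}, there is $q$ with $|q|\le M$ such that
\[
\Psi(z,\xi)-M|z|^2-P|\xi|^2-q\cdot(z,\xi)
\]
has its maximum at a regular point $(z_0,\xi_0)$. This is an $(M,P)$-contact point, and $Z\le2MI$ there. The first-order condition gives $|\xi_0|\le(2L_0+1)/(2P)$, so $|\xi_0|^{2\theta}P\to0$ as $P\to\infty$. Comparing with the value at any fixed point $(z,0)$ shows that $u(x)-v(y)\to S$.

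We now combine the right-hand inequality in \eqref{subtract}, Lemma~\ref{diff} and \eqref{Nbound}. Letting $P\to\infty$ and then $\delta\to0$,
\[
\gamma S\le D+C_*S+\kappa_*C_1\big(D+(\gamma+C_*)S\big).
\]
Since $\kappa_*C_1\le\frac18$, we obtain $7\gamma S\le9D+9C_*S$. Since $C_*\le\gamma/4$, this yields $\gamma S\le2D$.
\end{proof}

A solution for $\tilde F$ is a $D$-solution for $F$, with $D=\sup|F-\tilde F|$. So Proposition~\ref{uniq} proves uniqueness and part (ii) of Theorem~\ref{main}. The regularity is Proposition~\ref{reg}. Taking $v=0$ also gives $\gamma\|u\|\le2F_0$.

\subsection{Existence}

We prove existence and part (iii) in four steps. Let $BUC$ be the space of bounded uniformly continuous functions on $\R^d$.

\emph{Step 1: local equations.} Suppose that $F$ does not depend on $l$ and that $\gamma\ge2L$. By (T3), the Dirichlet problem in $B_R$ with zero boundary data has a solution. It is bounded by $2F_0/\gamma$, as one sees by testing with constants at an extremum point. By the H\"older estimate in (T1), a subsequence converges as $R\to\infty$ to a bounded continuous viscosity solution in $\R^d$. It is balanced by Lemma~\ref{local}.

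\emph{Step 2: truncated equations, $\gamma$ large.} Fix $n$, and let $m_n=\mu(\{|z|>1/n\})$. For $w\in BUC$, let $l_w(x,p)$ be the expression $\I^n[x,w]$ with $\nabla w(x)$ replaced by $p$. Put
\[
F_w(x,r,p,X)=F(x,r,p,X,l_w(x,p)).
\]
This is a local nonlinearity. It satisfies (A2) and (A3), with a modulus that depends on $w$ and a constant $L_n$ that does not. Moreover $|F_w-F_{w'}|\le2Lm_n\|w-w'\|$.

For $\gamma$ large, depending on $n$ and $L_n$, Step~1 and Proposition~\ref{uniq} provide a unique solution $\mathcal Tw$ of the equation with $F_w$. It lies in $BUC$, and
\[
\gamma\|\mathcal Tw-\mathcal Tw'\|\le4Lm_n\|w-w'\| .
\]
So $\mathcal T$ is a contraction for all large $\gamma$, and its fixed point solves the truncated equation. The threshold for $\gamma$ does not depend on $\omega$ or $F_0$. Hence it also works for $F-f$, for every $f\in BUC$.

\emph{Step 3: truncated equations, $\gamma\ge\gamma_0$.} Suppose that, for some $\gamma\ge\gamma_0$, the truncated equation with $F-f$ has a solution $\mathcal R_\gamma f$ for every $f\in BUC$. Proposition~\ref{uniq} holds for $\I^n$ with the same $\gamma_0$, so $\mathcal R_\gamma$ is $(2/\gamma)$-Lipschitz. If $\gamma/2<\gamma'\le\gamma$, the map
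\[
w\mapsto\mathcal R_\gamma\big(f+(\gamma-\gamma')w\big)
\]
is a contraction of $BUC$. Its fixed point solves the equation with $\gamma'$. Starting from Step~2, we reach any $\gamma\ge\gamma_0$ in finitely many steps.

\emph{Step 4: removing the truncation.} Let $u_n$ be the solution with $\I^n$. Then $\|u_n\|\le2F_0/\gamma$. By Proposition~\ref{reg}, the $u_n$ are $(K_0,b)$-balanced with $b$ independent of $n$. By Lemma~\ref{holder} they are equicontinuous. By Proposition~\ref{stab}, every locally uniform limit point is a viscosity solution of \eqref{eq}. By uniqueness, the whole sequence converges. This completes the proof of Theorem~\ref{main}.\hfill$\square$

\subsection{Discussion of the assumptions}

Consider the linear equation
\[
\gamma u-\Delta u-(-\Delta)^{\sigma/2}u=f,
\]
whose symbol is $\gamma+|\xi|^2-|\xi|^\sigma$. It shows three things.
\begin{itemize}
\item \emph{A lower bound on $\gamma$ is necessary.} If $0<\gamma\le\max_{t>0}(t^\sigma-t^2)$, some function $\cos(\xi\cdot x)$ solves the homogeneous equation.
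\item \emph{There is no comparison principle, however large $\gamma$ is.} For larger $\gamma$ and $0<|\xi|<1$, the solution with $f=1+\cos(\xi\cdot x)\ge0$ takes negative values. Likewise, the constant $2$ in Theorem~\ref{main} cannot be replaced by $1$.
\item \emph{Assumption (A2) cannot be weakened to degenerate ellipticity.} Without the Laplacian, uniqueness fails for every $\gamma>0$.
\end{itemize}

The lower bound on $\gamma$ only has to compensate for the non-monotone part of the equation.

\begin{thm}\label{near}
Assume (A1). Let $F=F_1+\eps F_2$, where $F_1$ satisfies (A2) and (A3), and $F_2$ satisfies (A3) and does not depend on $X$. Suppose that $F_1$ is nondecreasing in $r$, nonincreasing in $l$, and depends only on components $l_a$ for which $k_a\ge0$. There is $c=c(d,\lambda,\Lambda,L,\mu)>0$ such that the conclusions of Theorem~\ref{main} hold for every $\gamma>0$ and $0\le\eps\le c\min(\gamma,1)$. In (ii), $\tilde F$ is taken of the same form.
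\end{thm}

\begin{proof}
We take $c\le1$, so that $F$ satisfies (A3) with $2L$. The proof of \eqref{Nbound} did not use the size of $\gamma$. Consider the contact points chosen at the end of the proof of Proposition~\ref{uniq}. As $P\to\infty$, we have
\[
\limsup N\le C\big(D+(1+\gamma)S+\delta\big).
\]
By Lemma~\ref{diff}, $\limsup|\Delta_{F_2}|$ satisfies a bound of the same form.

At these points, $u(x)-v(y)\to S\ge0$ and $\tau^{2\theta}P\to0$, so $\tau^\theta T\to0$ by \eqref{c3}. Also $p-p'=\nabla_z\Psi\to0$, because $M|z_0|^2$ is bounded. If $k_a\ge0$, then
\[
\I_a[x,u]-\I_a[y,v]\le o(1),\quad\text{uniformly in }a .
\]
To see this, use \eqref{c0} for $|z|<1$. For $|z|\ge1$, use $u(x+j)-v(y+j')\le S+L_0(\tau+L\tau^\theta)$. The monotonicity of $F_1$ now gives $\Delta_{F_1}\le o(1)$. Hence, by \eqref{subtract} and after letting $\delta\to0$,
\[
\gamma S\le D+C\eps\big(D+(1+\gamma)S\big).
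\]
For small $c$ this gives $\gamma S\le2D$. The same estimate holds for the truncated equations and for all larger $\gamma$. This is all that the existence proof needs.
\end{proof}

Uniqueness is proved among balanced functions. This class contains all bounded $C^{1,1}$ solutions, all bounded continuous solutions when $\mu$ is finite, and the limit of the truncated problems. We do not know whether a weaker notion would admit further solutions when $\mu$ is very singular. The constants in Lemma~\ref{key} come from a compactness argument and are not explicit. Boundary value problems and evolution equations are not treated here.

\end{document}
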